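\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\up}{\lceil m/2\rceil}
\newcommand{\dn}{\lfloor m/2\rfloor}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}
\title[Almost uniform bundles on the projective plane]
{Almost uniform bundles on the projective plane:\\ a polynomial point of view}
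\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rank two bundle on the complex projective plane is almost uniform if its jumping lines are the lines through one point and all have the same order $r$. For $r=1$, Marchesi and Vall\`es stated that such a bundle is either nearly free or stable with Chern classes $(-1,4)$. We show that infinitely many bundles are missing from this list, and we prove a corrected theorem for every order: almost uniform bundles correspond bijectively to classes of polynomials in two variables, subject to rank conditions on Hankel matrices of their derivatives. We determine exactly which Chern classes occur. A stable almost uniform bundle of order $r$ exists if and only if $4c_2-c_1^2=(2r+1)(2r+4k+3)$ for an integer $k\ge0$. For each $r$ and each $k\ge1$ there is, up to twist and projective transformations, exactly one such bundle with infinitely many projective symmetries.
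\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a rank two vector bundle on $\PP^2=\PP^2(\CC)$. We always take $E$ normalized, that is $c_1(E)\in\{0,-1\}$, so that $E$ is stable exactly when $H^0(E)=0$. On a line $L$ we have $E|_L\simeq\OO_L(\alpha)\oplus\OO_L(\beta)$, and $\delta_L(E)=|\alpha-\beta|$ is the \emph{gap} of $E$ on $L$. Write $\delta(E)$ for the gap on a general line. The \emph{order} of $L$ is $(\delta_L(E)-\delta(E))/2$, and $L$ is a \emph{jumping line} when its order is positive. If $E$ is stable then $\delta(E)\le1$ by the Grauert--M\"ulich theorem (see \cite{OSS}), so $L$ jumps if and only if $H^0(E|_L(-1))\ne0$.

We use the following terminology of Marchesi and Vall\`es \cite{MV2}.

\begin{Definition}
The bundle $E$ is \emph{almost uniform} of order $r\ge1$, with \emph{jumping point} $P$, if its jumping lines are exactly the lines through $P$ and each of them has order $r$.
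\end{Definition}

Throughout, $P=(0:0:1)$ in coordinates $x,y,z$. The first examples come from the nearly free curves of Dimca and Sticlaru \cite{DS}. By \cite[Theorem 2.1]{MV1}, \emph{nearly free} bundles are, up to twist, the locally free extensions
$$
0\longrightarrow\OO_{\PP^2}\longrightarrow E\longrightarrow\II_P(m)\longrightarrow0,\qquad m\le1.
$$
Apart from the tangent bundle ($m=1$), they are almost uniform of order $1$. In the other direction, \cite[Theorem 2.8]{MV1} states that an almost uniform bundle of order $1$ is either nearly free, or stable with $(c_1,c_2)=(-1,4)$ and presented by a matrix $(f,x^2,y^2)$, where $f$ is a cubic.

For higher orders, the same authors proved in \cite[Section 6]{MV2} that the jumping lines of a stable bundle with $c_1=0$ never form a pencil. They also gave almost uniform examples of every order $r$, the stable ones having $c_2=(r+1)^2$. The jumping lines of a bundle which is not stable are classically read off from the zeros of a minimal section (see for instance \cite[Section 5]{DS2}). So the problem lies with stable bundles having $c_1=-1$.

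In this case \cite[Theorem 2.8]{MV1} does not hold as stated. The bundle presented by
$$
(z^3+x^2y,\;x^3,\;y^3)
$$
is stable and almost uniform of order $1$, and it has $c_2=7$ (Example \ref{ex-seven}). The purpose of this paper is to replace that statement by one which is valid for all orders.

In Section \ref{sec-poly} we attach a bundle $E_m(F)$ to an integer $m$ and a polynomial $F$ on the affine plane of lines missing $P$. Theorem \ref{main} says that every almost uniform bundle arises in this way from an essentially unique pair $(m,F)$, and characterizes the pairs which occur. The stable bundles have $m=2k+1$ and
$$
c_1=-1,\qquad c_2=(r+1)^2+k(2r+1),\qquad k\ge0.
$$
All the stable examples of \cite{MV1,MV2} have $k=0$. For $k=1$ the relevant polynomials are polynomials without critical points.

For $k\ge1$ one needs a degeneracy locus of expected length $(2r+1)^2\binom{k+1}{2}$ to lie entirely at infinity, so existence is a separate question. In Section \ref{sec-ex} we prove that every pair $(r,k)$ occurs (Theorem \ref{existence}). As a consequence, a stable almost uniform bundle with Chern classes $(-1,c_2)$, $c_2\ge1$, exists if and only if $4c_2-1$ is not prime (Corollary \ref{chern}).

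Section \ref{sec-sym} deals with projective equivalence. For $k\ge1$, the bundles of Section \ref{sec-ex} are the only ones with an infinite group of symmetries (Theorem \ref{symmetric}). For $r=k=1$ there is no other bundle at all (Proposition \ref{quartic}), while for $k=1$ and $r\ge3$ there are continuous moduli (Example \ref{moduli}). We do not obtain normal forms for all the polynomials of Theorem \ref{main}; see Remark \ref{open}.

The blow-up argument in Lemma \ref{section} is the one used in \cite{MV1,MV2}. Lemma \ref{local} rests on Macaulay's inverse systems and Sylvester's theorem on binary forms \cite{IK}. The use of Hankel matrices of derivatives of one function is analogous to the Atiyah--Ward ansatz for instantons \cite{AW} and to the higher Hessians of Maeno and Watanabe \cite{MW}.

\section{Almost uniform bundles and polynomials}\label{sec-poly}

We begin with the lines through $P$. Near $P$ we put $z=1$ and use $x,y$ as local coordinates.

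\begin{Definition}
Let $n\ge1$. A section of $E(j)$ is an \emph{$n$-section} if it vanishes only at $P$ and, in a local trivialization at $P$, the initial forms of its two components are coprime and both of degree $n$.
\end{Definition}

The zero scheme of an $n$-section has length $n^2$, so $c_2(E(j))=n^2$.

\begin{Lemma}\label{section}
Let $E$ be indecomposable and put $c=c_1(E)$. Then $E$ has the same positive gap on all lines through $P$ if and only if some twist $E(j)$ has an $n$-section $s$ with $2n>2j+c$. In this case the gap is $2n-2j-c$, the integers $j,n$ are unique, and $s$ is unique up to a scalar.
\end{Lemma}

\begin{proof}
Let $p:Y\to\PP^2$ be the blow-up of $P$, with exceptional curve $\Delta$, and let $q:Y\to\PP^1$ be the ruling by the lines through $P$. Then $q^*\OO(1)=p^*\OO(1)\otimes\OO_Y(-\Delta)$. A section $s$ of $E(j)$ is an $n$-section exactly when $p^*s$ is divisible by the $n$-th power of the equation of $\Delta$ and the quotient vanishes nowhere. So $n$-sections are the same as inclusions of subbundles
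\begin{equation}\label{sub}
p^*\OO(-j)\otimes\OO_Y(n\Delta)\longrightarrow p^*E .
\end{equation}

The subbundle \eqref{sub} has degree $t=n-j$ on the fibres of $q$. If $2t>c$, then $E|_L\simeq\OO_L(t)\oplus\OO_L(c-t)$ for every $L\ni P$. Moreover $E|_L$ has only one line subbundle of degree greater than $c/2$. Hence the image of \eqref{sub} is determined by $E$. Its class in $\operatorname{Pic}Y$ determines $j$ and $n$, and the inclusion is unique up to a scalar.

Conversely, suppose that $E|_L\simeq\OO_L(t)\oplus\OO_L(c-t)$ with $2t>c$ for all $L\ni P$. Then $h^0(E|_L(-t))=1$ for these lines. By cohomology and base change, $q_*p^*E(-t)$ is a line bundle $\OO(-n)$, and evaluation gives a subbundle \eqref{sub} with $j=n-t$. It has degree $-n$ on $\Delta$, where $p^*E$ is trivial, so $n\ge0$. If $n=0$, then $E(j)$ has a nowhere vanishing section and $E$ splits. Thus $n\ge1$.
\end{proof}

Next we describe the bundles having a section which vanishes at most at $P$. Let $X=\PP^2\setminus\{P\}$ and $m\in\ZZ$. The cover of $X$ by the affine open sets $x\neq0$ and $y\ne0$ shows that the elements of $H^1(X,\OO_X(-m))$ are uniquely represented by the finite sums
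\begin{equation}\label{psi}
\psi=\sum c_{il}\,\frac{z^{\,i+l+2-m}}{x^{i+1}y^{l+1}},\qquad i,l\ge0,\quad i+l\ge m-2 .
\end{equation}
Let $V_m$ be the quotient of $\CC[a,b]$ by the span of the monomials of degree less than $m-2$; thus $V_m=\CC[a,b]$ for $m\le2$. We identify $H^1(X,\OO_X(-m))$ with $V_m$ by sending $\psi$ to
\begin{equation}\label{F}
F(a,b)=\sum c_{il}\,(i+l+2-m)!\;\frac{a^i\,b^l}{i!\;l!}.
\end{equation}
The class $\psi$ defines an extension on $X$,
\begin{equation}\label{ext}
0\longrightarrow\OO_X(-\up)\stackrel{s}{\longrightarrow}E_X\longrightarrow\OO_X(\dn)\longrightarrow0 .
\end{equation}
The direct image of $E_X$ on $\PP^2$ is coherent and reflexive, hence locally free. We denote this normalized bundle by $E_m(F)$. The map $s$ extends to a section of $E_m(F)(\up)$, again denoted by $s$. Conversely, a bundle on $\PP^2$ is the direct image of its restriction to $X$. Therefore every section of a twist $E(j)$ with no zero on $X$ arises from this construction, with $m=2j+c_1(E)$.

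\begin{Definition}
A polynomial $F$ of degree $2n-2$ is \emph{nondegenerate} if the constant matrix
$$
\big(\partial_a^{\,u+v}\partial_b^{\,2n-2-u-v}F\big)_{0\le u,v\le n-1}
$$
is invertible. For $m\ge2$ and $F\in V_m$ we also consider the matrix of polynomials
$$
M_m(F)=\big(\partial_a^{\,u+v}\partial_b^{\,m-2-u-v}F\big)_{0\le u<\up,\ 0\le v<\dn}.
$$
\end{Definition}

The first matrix is the catalecticant of the top degree form of $F$. For instance, $(ab)^{n-1}$ is nondegenerate. The degree and the top degree form of a nonzero element of $V_m$ are well defined, so nondegeneracy makes sense in $V_m$.

\begin{Lemma}\label{local}
Let $F\in V_m$. The section $s$ of $E_m(F)(\up)$ is an $n$-section if and only if $F$ is nondegenerate of degree $2n-2$.
\end{Lemma}

\begin{proof}
If $F=0$, then $s$ does not vanish, so assume $F\ne0$. Let $(R,\mm)$ be the local ring at $P$. The group $H^1(\operatorname{Spec}R\setminus\{P\},\OO)$ has basis $x^{-i-1}y^{-l-1}$, with $i,l\ge0$. Give this element weight $i+l$. Multiplication by a form of degree $e$ lowers weights by $e$, and it identifies the classes of weight $d$ with the dual of the space of forms of degree $d$. We regard $\psi$ as an element of this group by putting $z=1$. Its part of highest weight, $\psi_N$, has weight $N=\deg F$. When $N=2n-2$, formula \eqref{F} shows that $F$ is nondegenerate if and only if no nonzero form of degree $n-1$ annihilates $\psi_N$.

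Let $I\subset R$ be the ideal generated by the two components of $s$. The surjection in \eqref{ext} is the exterior product with $s$, up to a scalar. The cohomology sequence of \eqref{ext} on the punctured spectrum therefore gives
$$
I=\Ann_R(\psi).
$$

Suppose that $s$ is an $n$-section, with initial forms $g,h$. As they form a regular sequence, the associated graded ring of $R/I$ is $A=\CC[x,y]/(g,h)$, a Gorenstein algebra with socle in degree $2n-2$. Since $N$ is the largest integer with $\mm^N\psi\ne0$, we get $N=2n-2$. The forms $g,h$ annihilate $\psi_N$, so $\psi_N$ is a nonzero linear form on $A_{2n-2}$. The pairing $A_{n-1}\times A_{n-1}\to A_{2n-2}$ is perfect, and $A_{n-1}$ is the space of all forms of degree $n-1$. So $F$ is nondegenerate.

Conversely, let $F$ be nondegenerate of degree $N=2n-2$. No nonzero form of degree at most $n-1$ annihilates $\psi_N$. The initial form of any element of $I$ annihilates $\psi_N$, so $I\subset\mm^n$. By Sylvester's theorem (see \cite[Section 1.3]{IK}), the annihilator of $\psi_N$ in $\CC[x,y]$ is generated by two coprime forms $g,h$ with $\deg g+\deg h=N+2$. Both must have degree $n$.

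For $d\le n-1$, multiplying $\psi_N$ by the forms of degree $N-d$ gives all classes of weight $d$, because the transposed map is injective. By induction on the highest weight, every class whose weights are at most $n-3$ lies in $\mm^{n+1}\psi$. This applies to $g\psi$ and $h\psi$, whose weights are at most $N-1-n=n-3$. Hence the image of $I$ in $\mm^n/\mm^{n+1}$ contains $g$ and $h$. This image is spanned by the degree $n$ parts of the two components of $s$, which therefore form a basis of $\langle g,h\rangle$ and are coprime.
\end{proof}

We turn to the lines missing $P$. They are the lines $L_{a,b}=\{z=ax+by\}$, with $(a,b)\in\CC^2$.

\begin{Lemma}\label{lines}
Let $E=E_m(F)$ and $L=L_{a,b}$. If $m\le1$, then $\delta_L(E)=|m|$. If $m\ge2$, then
\begin{equation}\label{restr}
\psi|_L=\sum_{u+v=m-2}\frac{\partial_a^u\partial_b^vF(a,b)}{x^{u+1}y^{v+1}}\ \in H^1(\OO_L(-m)),
\end{equation}
and $H^0(E|_L(-1))$ is isomorphic to the kernel of $M_m(F)(a,b)$.
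\end{Lemma}

\begin{proof}
For $m\le1$ we have $H^1(\OO_L(-m))=0$, so \eqref{ext} splits on $L$. Let $m\ge2$ and $e=i+l+2-m$. The coefficient of $x^{-u-1}y^{-v-1}$ in $(ax+by)^ex^{-i-1}y^{-l-1}$ is
$$
\frac{e!\,a^{i-u}b^{l-v}}{(i-u)!\,(l-v)!}=\partial_a^u\partial_b^v\Big(e!\,\frac{a^ib^l}{i!\,l!}\Big),
$$
both sides being zero if $u>i$ or $v>l$. This proves \eqref{restr}. By \eqref{ext}, $H^0(E|_L(-1))$ is the kernel of multiplication by $\psi|_L$,
$$
H^0(\OO_L(\dn-1))\longrightarrow H^1(\OO_L(-\up-1)).
$$
In the monomial bases the matrix of this map is $M_m(F)(a,b)$.
\end{proof}

We can now state the classification.

\begin{Theorem}\label{main}
Let $r\ge1$. A normalized rank two bundle $E$ is almost uniform of order $r$ with jumping point $P$ if and only if $E\simeq E_m(F)$, where $m\in\ZZ$ and $F\in V_m$ are of one of the following two types.
\begin{enumerate}
\item $m\le0$, and $F$ is nondegenerate of degree $2r-2$. Then $E$ is not stable and $c_2(E)=r^2-\lfloor m^2/4\rfloor$.
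\item $m=2k+1$ with $k\ge0$, $F$ is nondegenerate of degree $2r+2k$ and, if $k\ge1$,
\begin{equation}\label{rank}
\rk M_{2k+1}(F)(a,b)=k\quad\text{for all }(a,b)\in\CC^2 .
\end{equation}
Then $E$ is stable, $c_1(E)=-1$ and $c_2(E)=(r+1)^2+k(2r+1)$.
\end{enumerate}
Two such bundles $E_m(F)$ and $E_{m'}(F')$ are isomorphic if and only if $m=m'$ and $F,F'$ are proportional in $V_m$. For each $r$, every $m\le0$ and every $k\ge0$ occurs.
\end{Theorem}

\begin{proof}
An almost uniform bundle is indecomposable and has constant positive gap on the lines through $P$. By Lemmas \ref{section} and \ref{local}, the bundles with these two properties are the $E=E_m(F)$ with $F$ nondegenerate of degree $2n-2$ and $2n>m$. Their gap on the lines through $P$ is $2n-m$. They sit in an exact sequence
\begin{equation}\label{serre}
0\longrightarrow\OO_{\PP^2}(-\up)\longrightarrow E\longrightarrow\II_Z(\dn)\longrightarrow0,
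\end{equation}
where $Z$ has length $n^2$ and $\II_Z\subset\II_P^n$. Hence $c_2(E)=n^2-\lfloor m^2/4\rfloor$. By Lemma \ref{section}, $E$ determines $m$, and $s$ up to a scalar. As $H^0(X,\OO_X)=\CC$, it determines the class of \eqref{ext} up to a scalar. This proves the assertion on isomorphisms. It remains to see which of these bundles are almost uniform.

$\bullet$ Let $m\le0$. Then $H^0(E)\ne0$, so $E$ is not stable. By Lemma \ref{lines} the gap is $-m$ on every line missing $P$. So $E$ is almost uniform of order $n$.

For $m\ge1$, sequence \eqref{serre} gives $H^0(E)=0$, because $\dn<n$. In the two remaining cases $E$ is therefore stable.

$\bullet$ Let $m=2k+1\ge1$. Then $\delta(E)=1$, and the lines through $P$ have order $n-k-1$. By Lemma \ref{lines}, no line missing $P$ jumps if $k=0$, and for $k\ge1$ this holds exactly under condition \eqref{rank}. With $n=r+k+1$ we find $\deg F=2r+2k$ and
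$$
c_2(E)=(r+k+1)^2-k(k+1)=(r+1)^2+k(2r+1).
$$

$\bullet$ Let $m=2j\ge2$. This case is excluded by \cite[Section 6]{MV2}, but here there is a short argument. Let $F_0$ be the top degree form of $F$. It is nondegenerate, so $E_m(F_0)$ is stable too. By the Grauert--M\"ulich theorem and Lemma \ref{lines}, the form $\det M_m(F_0)$, of degree $j(2n-m)>0$, is nonzero. It is the top degree form of $\det M_m(F)$, which is thus not constant. A zero of this determinant is a jumping line missing $P$.

Finally, $F=(ab)^{r-1}$ realizes every $m\le0$, and every $k\ge0$ is realized in Theorem \ref{existence} below.
\end{proof}

\begin{Remark}
For $m\le1$ the only condition is the nonvanishing of a catalecticant. Thus the almost uniform bundles of order $r$ with jumping point $P$ and Chern classes $(-1,(r+1)^2)$ are parametrized bijectively by the complement of a hypersurface of degree $r+1$ in $\PP^{r(2r+3)}$. For $k=1$, condition \eqref{rank} says that $F$ has no critical point.
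\end{Remark}

\section{Stable almost uniform bundles obtained from complete intersections}\label{sec-ex}

Fix $r\ge1$ and $k\ge0$, and put
$$
n=r+k+1,\qquad f=z^{2r+1}+x^{r+1}y^r .
$$
The forms $f,x^n,y^n$ have no common zero in $\PP^2$, so they define a rank two bundle $\BB_{r,k}$:
\begin{equation}\label{res}
0\to\OO_{\PP^2}(-n-r-1)\xrightarrow{(f,\,x^n,\,y^n)}\OO_{\PP^2}(-k-1)\oplus\OO_{\PP^2}(-r-1)^2\to\BB_{r,k}\to0 .
\end{equation}
The proof of the next result does not use Section \ref{sec-poly}.

\begin{Theorem}\label{existence}
The bundle $\BB_{r,k}$ is stable and almost uniform of order $r$ with jumping point $P$. Its Chern classes are $c_1=-1$ and $c_2=(r+1)^2+k(2r+1)$.
\end{Theorem}

\begin{proof}
Write $\BB=\BB_{r,k}$. From \eqref{res} we get $c_1(\BB)=-1$ and $H^0(\BB)=0$. The first summand gives a section of $\BB(k+1)$ with zero scheme $x^n=y^n=0$, so $c_2(\BB)=n^2-k(k+1)$, as claimed.

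On a line $L$ through $P$ the forms $x^n,y^n$ are linearly dependent. Hence $\OO_L(-r-1)$ is a direct summand of $\BB|_L$, and $\BB|_L\simeq\OO_L(r)\oplus\OO_L(-r-1)$.

It remains to prove that $H^0(\BB|_L(-1))=0$ for every $L=L_{a,b}$. Since $\BB^\vee\simeq\BB(1)$, the dual of \eqref{res} gives
$$
0\longrightarrow\BB|_L(-1)\longrightarrow\OO_L(k-1)\oplus\OO_L(r-1)^2\longrightarrow\OO_L(2r+k)\longrightarrow0 .
$$
There is no relation of degree $r-1$ between $x^n$ and $y^n$. So a nonzero section of $\BB|_L(-1)$ gives a nonzero binary form $w$ of degree $k-1$ with $w\,f|_L\in(x^n,y^n)$. Put $y=1$. Then $w(x)$ is a nonzero polynomial of degree at most $k-1$, and
\begin{equation}\label{gap}
w(x)\big((ax+b)^{2r+1}+x^{r+1}\big)\ \text{ contains none of }\ x^r,x^{r+1},\dots,x^{r+k}.
\end{equation}

If $b=0$, the lowest term of this product is that of $x^{r+1}w$. If $a=0$, its highest term is that of $x^{r+1}w$. In both cases the term has degree between $r+1$ and $r+k$, contradicting \eqref{gap}.

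Let $ab\ne0$. After replacing $x$ by $bx/a$, dividing by $b^{2r+1}$ and renaming $w$, property \eqref{gap} holds for
$$
w(x)\big((1+x)^{2r+1}+\lambda x^{r+1}\big),\qquad\lambda=a^{-r-1}b^{-r}\ne0 .
$$
The monomials are orthogonal for the invariant measure $d\theta$ on the unit circle $x=e^{i\theta}$. So this product is orthogonal to $x^rw$ and to $x^{r+1}w$, both of which lie in the span of $x^r,\dots,x^{r+k}$. That is,
\begin{align*}
\int|w|^2\,(1+x)^{2r+1}x^{-r}\,d\theta&=-\lambda\int|w|^2\,x\,d\theta,\\
\int|w|^2\,(1+x)^{2r+1}x^{-r-1}\,d\theta&=-\lambda\int|w|^2\,d\theta .
\end{align*}
As $\bar x=x^{-1}$ on the circle, the two left-hand sides are complex conjugate. Taking absolute values gives
$$
\Big|\int|w|^2e^{i\theta}\,d\theta\Big|=\int|w|^2\,d\theta .
$$
This is impossible: $|w|^2$ is positive outside a finite set, so the triangle inequality is strict.
\end{proof}

\begin{Remark}\label{binomial}
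Let $e_0,e_1,e_2$ be the generators of $\BB_{r,k}$ in \eqref{res}, so that $fe_0+x^ne_1+y^ne_2=0$. The extension \eqref{ext} defined by $s=e_0$ is split on the two charts of $X$ by $e_1/y^n$ and $-e_2/x^n$. Its class is therefore $\pm f/(x^ny^n)$. By \eqref{F}, for $k\ge1$ we have $\BB_{r,k}\simeq E_{2k+1}(F)$ with
$$
F=\alpha\,(ab)^{r+k}+\beta\,a^{k-1}b^k
$$
for some nonzero constants $\alpha,\beta$.
\end{Remark}

\begin{Example}\label{ex-seven}
The bundle $\BB_{1,1}$ is presented by $(z^3+x^2y,x^3,y^3)$ and has $c_2=7$. Here Theorem \ref{existence} can be seen at once. Modulo $x^3$ and $y^3$,
$$
(ax+by)^3+x^2y\equiv(3a^2b+1)\,x^2y+3ab^2\,xy^2,
$$
and the two coefficients never vanish together. The projective cubics $3a^2b+c^3=0$ and $ab^2=0$ meet only at $(0:1:0)$ and $(1:0:0)$, with multiplicities $3$ and $6$.

This locates the gap in the proof of \cite[Theorem 2.8]{MV1}. That proof bounds the number of points at infinity of a degeneracy scheme and compares the bound with the length of the scheme. The multiplicities at infinity can, however, account for the whole length.
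\end{Example}

Theorems \ref{main} and \ref{existence} settle the existence problem for given Chern classes.

\begin{Corollary}\label{chern}
A stable almost uniform bundle of order $r$ with Chern classes $(c_1,c_2)$ exists if and only if
$$
4c_2-c_1^2=(2r+1)(2r+4k+3)
$$
for an integer $k\ge0$. In particular, for $c_2\ge1$, there is a stable almost uniform bundle with Chern classes $(-1,c_2)$ if and only if $4c_2-1$ is not prime.
\end{Corollary}

\begin{proof}
The displayed equality is equivalent to $c_1=-1$ and $c_2=(r+1)^2+k(2r+1)$. If $4c_2-1=uv$ with $1<u\le v$, then $u$ and $v$ are odd and $v-u\equiv2\pmod4$. So $u=2r+1$ and $v=2r+4k+3$ with $r\ge1$ and $k\ge0$.
\end{proof}

For order one we obtain the corrected form of \cite[Theorem 2.8]{MV1}.

\begin{Corollary}\label{orderone}
The almost uniform bundles of order $1$ with jumping point $P$ are the following:
\begin{itemize}
\item the nearly free bundles with jumping point $P$ which are not stable;
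\item the stable bundles with $(c_1,c_2)=(-1,4)$ given, in suitable coordinates $x,y$, by
$$
0\longrightarrow\OO_{\PP^2}(-4)\xrightarrow{(f,\,x^2,\,y^2)}\OO_{\PP^2}(-1)\oplus\OO_{\PP^2}(-2)^2\longrightarrow E\longrightarrow0,
$$
where $f$ is any cubic with $f(P)\ne0$;
\item for each $k\ge1$, the stable bundles $E_{2k+1}(F)$ with $F$ nondegenerate of degree $2k+2$ and satisfying \eqref{rank}. They have $(c_1,c_2)=(-1,3k+4)$ and exist for every $k$.
\end{itemize}
\end{Corollary}

\begin{proof}
Only the first two items need comment. For $m\le0$ we have $n=1$, so $Z=\{P\}$ in \eqref{serre}. For $m=1$ we have $n=2$. The ideal of $Z$ then contains $\mm^3$, so it is generated by two coprime quadratic forms in $x,y$. Their pencil is spanned by two squares, say $x^2$ and $y^2$. Lifting the Koszul resolution of $\II_Z$ along \eqref{serre} gives the stated resolution. Conversely, that resolution provides a $2$-section of $E(1)$.
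\end{proof}

\section{Behaviour under projective transformations}\label{sec-sym}

From now on $k\ge1$, and a \emph{bundle of type $(r,k)$} is a bundle as in Theorem \ref{main}(2). We consider the following question.
\begin{center}
\emph{Is every bundle of type $(r,k)$ projectively equivalent to $\BB_{r,k}$?}
\end{center}
The answer is positive for bundles with infinitely many symmetries, positive for $r=k=1$, and negative in general.

A projective transformation carrying one of these bundles to another fixes $P$. It can be written $\gamma(\xi,z)=(A\xi,\,z+\ell\xi)$, where $\xi={}^t(x,y)$, $A\in\mathrm{GL}_2$ and $\ell$ is a row vector. It acts on the lines $L_{a,b}$ by the affine map $\check\gamma(a,b)=((a,b)+\ell)A^{-1}$. This identifies the stabilizer of $P$ with the affine group of $\CC^2$.

\begin{Lemma}\label{equivariance}
For $m\ge2$ we have $\gamma^*E_m(F)\simeq E_m(F\circ\check\gamma)$.
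\end{Lemma}

\begin{proof}
By \eqref{restr} and Serre duality, the restriction of $\psi$ to $L_{a,b}$ is the linear form $w\mapsto (w(\partial)F)(a,b)$ on binary forms of degree $m-2$, where $\partial={}^t(\partial_a,\partial_b)$. These restrictions determine $F$ in $V_m$. Up to a nonzero constant depending only on $\gamma$, the restriction of $\gamma^*\psi$ to $L_{a,b}$ sends $w\circ A$ to $(w(\partial)F)(\check\gamma(a,b))$. By the chain rule this is the value at $(a,b)$ of $w(A\partial)(F\circ\check\gamma)$.
\end{proof}

Together with Theorem \ref{main}, the lemma shows that projective equivalence of bundles of type $(r,k)$ is affine equivalence of their polynomials, taken in $V_{2k+1}$ and up to a scalar.

\begin{Theorem}\label{symmetric}
Let $E$ be a bundle of type $(r,k)$, with $k\ge1$. The group $G=\{\gamma\in\mathrm{PGL}_3:\gamma^*E\simeq E\}$ is infinite if and only if $E$ is projectively equivalent to $\BB_{r,k}$.
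\end{Theorem}

\begin{proof}
The polynomial of Remark \ref{binomial} is multiplied by $t^{-r-k}$ under $(a,b)\mapsto(t^ra,t^{-r-1}b)$. So the group of $\BB_{r,k}$ is infinite.

Conversely, write $E=E_{2k+1}(F)$ and $F=F_{2k-1}+\dots+F_N$, with $F_d$ homogeneous of degree $d$ and $N=2r+2k$. The group $G$ is the stabilizer of the line $\CC F\subset V_{2k+1}$ in the affine group, so it is a linear algebraic group. If it is infinite, it contains a copy of $\mathbb G_a$ or of $\mathbb G_m$.

Suppose that it contains $\mathbb G_a$. This group has no nontrivial character, so it is generated by a nonzero affine vector field $\theta$, with nilpotent linear part, such that $\deg\theta F\le2k-2$. In suitable linear coordinates, either the linear part of $\theta$ is $b\,\partial_a$, or $\theta=\partial_a$. The terms of degree $N$, respectively $N-1$, of $\theta F$ give $\partial_aF_N=0$. This contradicts nondegeneracy.

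So $G$ contains $\mathbb G_m$. After an affine change of coordinates it acts by $(a,b)\mapsto(t^\mu a,t^\nu b)$ with $(\mu,\nu)\ne(0,0)$. The exponents $(i,l)$ of the monomials $a^ib^l$ of $F$ then lie on one line $\mu i+\nu l=\text{const}$. Condition \eqref{rank} at the origin says that the constant matrix $M_{2k+1}(F_{2k-1})$ has rank $k$. Thus both $F_{2k-1}$ and $F_N$ are nonzero, which forces $\mu\ne\nu$. Hence each $F_d$ is a multiple of a single monomial.

The constant Hankel matrix of a monomial is supported on one antidiagonal. Nondegeneracy therefore means that $F_N$ is a multiple of $(ab)^{r+k}$. The rank condition means that $F_{2k-1}$ is a multiple of $a^{k-1}b^k$, after exchanging $a$ and $b$ if necessary. The two exponents differ by the primitive vector $(r+1,r)$, so there is no lattice point between them and $F$ has no other term. Rescaling $a$ and $F$ gives the polynomial of Remark \ref{binomial}.
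\end{proof}

In the first new case of Corollary \ref{orderone} no symmetry assumption is needed. The question there concerns quartic polynomials without critical points. The one that appears, $a^2b^2+b$, is a relative of Broughton's example $a^2b+a$ \cite{Br}. Quartics were classified according to their behaviour at infinity by Siersma and Smeltink \cite{SS}; we give a direct proof of what we need.

\begin{Proposition}\label{quartic}
Every almost uniform bundle of order $1$ with $c_2=7$ is projectively equivalent to $\BB_{1,1}$.
\end{Proposition}

\begin{proof}
By Theorem \ref{main} the bundle is $E_3(F)$, where $F$ is a nondegenerate quartic without critical points, defined up to an additive constant. The projective cubics $\partial_aF=0$ and $\partial_bF=0$ must meet at infinity, so the top degree form $F_4$ has a multiple factor, say $b^2$. By nondegeneracy $b^3$ does not divide $F_4$. Completing a square, we may assume $F_4=a^2b^2+\varepsilon b^4$. Then
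$$
F=\eta a^3+A(b)a^2+B(b)a+C(b),
$$
where $\eta\in\CC$, $A$ is monic of degree $2$, and $\deg B\le2$.

$\bullet$ Suppose $\eta\ne0$. The polynomial automorphism $a\mapsto a-A(b)/(3\eta)$ turns $F/\eta$ into $a^3-3p(b)a+q(b)$ with $\deg p=4$, which still has no critical point. The critical equations are $a^2=p$ and $3ap'=q'$. So
$$
q'^2-9pp'^2=\kappa
$$
is a nonzero constant. In particular $\deg q'=5$, and $p',q'$ are coprime. Differentiation gives $2q'q''=9p'(p'^2+2pp'')$. Hence $q''=\ell p'$ with $\deg\ell=1$, and $2\ell q'=9(p'^2+2pp'')$.

Translate $b$ so that $\ell$ is a multiple of $b$, and rescale $p,q,\kappa$ so that $p=b^4+p_3b^3+p_2b^2+p_1b+p_0$. Then $q'$ is proportional to a primitive of $bp'$. Comparing leading coefficients, we get for some constant $e$
$$
p'^2+2pp''=50\,b\,\big(\tfrac45b^5+\tfrac34p_3b^4+\tfrac23p_2b^3+\tfrac12p_1b^2+e\big).
$$
The left-hand side is
\begin{multline*}
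40b^6+60p_3b^5+(44p_2+21p_3^2)b^4+(32p_1+28p_2p_3)b^3\\
+(24p_0+18p_1p_3+8p_2^2)b^2+\cdots
\end{multline*}
The coefficients of $b^5,b^4,b^3,b^2$ give in turn $p_3=p_2=p_1=p_0=0$. Then $q'$ is a multiple of $b^5$, and evaluating at $b=0$ gives $\kappa=0$, a contradiction.

$\bullet$ So $\eta=0$. After translations we may assume $A=b^2-\tau$ and $\deg B\le1$.

Suppose first that $A$ and $B$ have a common zero $b_0$. Then $\partial_aF$ vanishes on the line $b=b_0$, so $A'(b_0)a^2+B'(b_0)a+C'(b_0)$ is a nonzero constant. This gives $A=b^2$ and $B=0$. Now $\partial_aF$ also vanishes on $a=0$, where $\partial_bF=C'$. So $C'$ is a nonzero constant $e$, and $F=a^2b^2+eb$.

Suppose next that $A$ and $B$ have no common zero. Put $\rho=C-B^2/(4A)$. At $a=-B/(2A)$ we have $\partial_aF=0$ and $\partial_bF=\rho'(b)$, so the rational function $\rho'$ has no zero in $\CC$. If $\tau\ne0$, then $\rho'$ is a nonzero multiple of $A^{-2}$. This function has nonzero residues, which is impossible for a derivative. So $\tau=0$ and $\rho'$ is a multiple of $b^{-3}$. It follows that $C$ is constant and that $B$ is a nonzero constant $e$. Thus $F=a^2b^2+ea$.

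In both cases, exchanging and rescaling the coordinates gives the polynomial of Remark \ref{binomial}.
\end{proof}

For larger orders the bundles have moduli.

\begin{Example}\label{moduli}
Let $g$ be any polynomial of degree $r-1$ in one variable, and put
$$
F=b+(ab)^2g(ab).
$$
The top degree form is a multiple of $(ab)^{r+1}$, so $F$ is nondegenerate. We have $b\,\partial_bF-a\,\partial_aF=b$, and $\partial_bF=1$ on the line $b=0$. So $F$ has no critical point, and the bundles $E_3(F)$ form an $r$-dimensional family of pairwise nonisomorphic bundles of type $(r,1)$.

An affine map relating two of these polynomials, up to a scalar and an additive constant, has diagonal or antidiagonal linear part, because of the top degree forms. It fixes the origin, because there are no terms of degree $2r+1$. Each projective equivalence class therefore meets the family in dimension at most $2$, and there are infinitely many classes when $r\ge3$.
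\end{Example}

\begin{Remark}\label{open}
For $k\ge2$ we do not know whether $\BB_{1,k}$ is, up to projective transformations, the only bundle of type $(1,k)$. By Theorem \ref{symmetric}, any other one would have a finite group of symmetries.
\end{Remark}

\begin{thebibliography}{MV2}

\bibitem[AW]{AW} M. F. Atiyah and R. S. Ward, \emph{Instantons and algebraic geometry}, Comm. Math. Phys. \textbf{55} (1977), 117--124.

\bibitem[Br]{Br} S. A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. \textbf{92} (1988), 217--241.

\bibitem[DS1]{DS} A. Dimca and G. Sticlaru, \emph{Free and nearly free curves vs.\ rational cuspidal plane curves}, Publ. Res. Inst. Math. Sci. \textbf{54} (2018), 163--179.

\bibitem[DS2]{DS2} A. Dimca and G. Sticlaru, \emph{On the jumping lines of bundles of logarithmic vector fields along plane curves}, arXiv:1804.06349.

\bibitem[IK]{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

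\bibitem[MW]{MW} T. Maeno and J. Watanabe, \emph{Lefschetz elements of Artinian Gorenstein algebras and Hessians of homogeneous polynomials}, Illinois J. Math. \textbf{53} (2009), 591--603.

\bibitem[MV1]{MV1} S. Marchesi and J. Vall\`es, \emph{Nearly free curves and arrangements: a vector bundle point of view}, arXiv:1712.04867.

\bibitem[MV2]{MV2} S. Marchesi and J. Vall\`es, \emph{On invariant rank two vector bundles on $\PP^2$}, Publ. Mat. \textbf{67} (2023), 259--275; arXiv:2010.06506.

\bibitem[OSS]{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Progress in Math. 3, Birkh\"auser, 1980.

\bibitem[SS]{SS} D. Siersma and J. Smeltink, \emph{Classification of singularities at infinity of polynomials of degree 4 in two variables}, Georgian Math. J. \textbf{7} (2000), 179--190.

\end{thebibliography}

\end{document}
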